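# Intersection D-modules from logarithmic connections along arbitrary divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calderón Moreno and Narváez Macarro described the intersection D-module of a logarithmic connection as the image of an explicit map between two modules presented by first-order operators. They required the divisor to be free and of linear Jacobian type. We prove this description for every divisor, with explicit bounds. For Koszul free divisors we determine each of the two thresholds exactly. The main tool is a Briançon–Skoda type theorem for D-modules, whose exponent depends only on the dimension and the rank.

## 1. Introduction

### Known results

Let $D$ be a reduced divisor in a complex manifold $X$ of dimension $n$, and put $U=X\setminus D$. Let $E$ be an integrable logarithmic connection (ILC) along $D$, with local system $L$ on $U$. For $k+k'\ge1$ consider
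$$\varrho_{E,k,k'}:\mathcal D\otimes_{\mathcal D(\log D)}E((1-k')D)\longrightarrow \mathcal D\otimes_{\mathcal D(\log D)}E(kD),$$
where $\mathcal D(\log D)$ is generated by $\mathcal O$ and the logarithmic vector fields. Let $\kappa(E)$ be the least integer root of the Bernstein–Sato polynomial of $E$.

Theorem (1.6) of [CN06] states that, if $D$ is free and locally quasi-homogeneous, then
$$\mathrm{DR}(\operatorname{Im}\varrho_{E,k,k'})\simeq \mathrm{IC}_X(L)\quad\text{for } k\ge-\kappa(E),\ k'\ge-\kappa(E^*).\tag{1}$$
The same holds for free divisors of linear Jacobian type ([CN06, (2.6)], [CN09, §4]). This is the most general form of (1) that I know. Remark (1.7) of [CN06] asks what happens for other divisors.

The proof of (1) uses the logarithmic comparison theorem. Among Koszul free divisors, that theorem holds only in the linear Jacobian type case [N, (4.7)]. Comparison theorems in rank one have since been obtained for hyperplane arrangements [B] and, under further conditions, for weighted homogeneous divisors [BS].

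For arbitrary $D=\{f=0\}$, the Beilinson–Bernstein construction describes the standard extensions of $L$ through the module $\mathcal D[s]Ef^s$; see [WZ, §1.2] and [W] for recent versions. It shows that the intersection module is $\mathcal D\cdot f^aE$ for $a\gg0$. A noetherian argument then gives the isomorphism in (1) for $k,k'\gg0$, but with no bound on $k$. A bound is what turns (1) into a presentation.

### Setting

The statements are local, so we work with germs at a point $0\in D=\{f=0\}$. Let $\Theta_X$ be the tangent sheaf. We treat two cases together.

* **(F)** $D$ is any free divisor, $f$ is reduced, $\mathcal A=\mathrm{Der}(\log D)$, and $c=1$.
* **(G)** $f\neq0$ is arbitrary, $\mathcal A=f\Theta_X$, and $c=n$.

In both cases $\mathcal A\supset f\Theta_X$ is a free module of rank $n$, closed under brackets, which preserves the ideal $(f)$. Moreover $\bigwedge^n\mathcal A=f^c\bigwedge^n\Theta_X$; in case (F) this is Saito's criterion.

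A *lattice* is a free $\mathcal O$-module $E$ of rank $r\geq1$, with a regular integrable connection on $\mathcal M=E[f^{-1}]$ such that $\mathcal AE\subset E$. Regularity can be checked at general points of $D$ [De, II.4.1]. So the lattices in case (F) are exactly the ILCs, and in case (G) they include all ILCs along all reduced divisors. Put
$$M(E)=(\mathcal D\otimes_{\mathcal O}E)\big/\langle P\delta\otimes e-P\otimes\delta e:\ \delta\in\mathcal A\rangle ,$$
and let $\rho:M(E)\to\mathcal M$ send $P\otimes e$ to $Pe$. Let
$$\varrho=\varrho_{E,k,k'}:M(f^{k'-1}E)\to M(f^{-k}E)$$
be induced by inclusion.

Let $\mathcal I(E)\subset\mathcal M$ be the smallest coherent $\mathcal D$-submodule that agrees with $\mathcal M$ on $U$. This is the intersection D-module: $\mathrm{DR}\,\mathcal I(E)=\mathrm{IC}_X(L)$. We study the property

> $\mathbf{IC}(k,k')$: the map $\rho$ sends $\operatorname{Im}\varrho_{E,k,k'}$ isomorphically onto $\mathcal I(E)$.

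In case (F), $M(E)=\mathcal D\otimes_{\mathcal D(\log D)}E$. For an ILC in case (G), the latter module is a quotient of $M(E)$ through which $\rho$ factors. So in both cases $\mathbf{IC}(k,k')$ implies the isomorphism in (1).

Let $b_E(s)$ be the monic polynomial of least degree with $b_E(s)Ef^s\subset\mathcal D[s]Ef^{s+1}$; it exists by [K78]. Define
$$\beta(E)=1+\max\{j\in\mathbb Z: b_E(j)=0\},\qquad \mu(E)=\inf\{a\in\mathbb Z: f^aE\subset\mathcal I(E)\}.$$
Either may be $-\infty$. We have $\mu(E)\le\beta(E)$ by Lemma 7 below.

### New results

Write $\operatorname{lct}(f)$ for the log canonical threshold at $0$. Call an integer $m\ge0$ a *sufficient gap* if one of the following holds:

* **(a)** $m\ge c+r-1$;
* **(b)** $r=1$ and $m>c-2\operatorname{lct}(f)$;
* **(c)** we are in case (F) and $D$ is of linear Jacobian type.

**Theorem A.** *Let $E$ be a lattice.*

1. *Suppose $k+k'-1$ is a sufficient gap, for example $k+k'\ge c+r$. Then $\mathbf{IC}(k,k')$ holds if*
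$$k'\ge\beta(E)+1\ \text{ and }\ k\ge\mu(E^*)+c,$$
*and it also holds if*
$$k'\ge\mu(E)+1\ \text{ and }\ k\ge\beta(E^*)+c.$$
2. *Conversely, $\mathbf{IC}(k,k')$ implies $k'\ge\mu(E)+1$. In case (F) with $D$ Koszul free, it also implies $k\ge\mu(E^*)+1$.*

In particular, for **every** divisor and every ILC of rank $r$, the isomorphism in (1) holds when
$$k'\ge\beta(E)+1,\qquad k\ge\beta(E^*)+c,\qquad k+k'\ge c+r.\tag{2}$$
It holds globally if these inequalities hold at each point of $D$. For $E=\mathcal Of^\alpha$ with $0\le\alpha<1$, one can take $(k,k')=(c+1,1)$ for every $f$, because the roots of $b_f$ are negative [K76].

Theorem A contains (1). Indeed, for free divisors of linear Jacobian type, $b_E(s)=\pm b_{E^*}(-s-2)$ by [N]. Hence $-\kappa(E)=\beta(E^*)+1$ and $-\kappa(E^*)=\beta(E)+1$. Even there, replacing $\beta$ by $\mu$ can improve a bound by an arbitrary amount (Example 1). Outside that class, the bounds in (1) are false already for plane curves (Example 2).

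The main tool concerns the Spencer complex $\mathrm{Sp}_{\mathcal A}$, recalled in §2. Put $R=\mathcal D_{X,0}$, $E\langle s\rangle=E[s]f^s$, and $N(E)=R[s]Ef^s\subset\mathcal M\langle s\rangle$.

**Theorem B.** *If $m$ is a sufficient gap, the inclusion*
$$\mathrm{Sp}_{\mathcal A}(E\langle s\rangle)\to\mathrm{Sp}_{\mathcal A}(f^{-m}E\langle s\rangle)$$
*factors, in the derived category of $R[s]$-modules, through the augmentation $\mathrm{Sp}_{\mathcal A}(E\langle s\rangle)\to N(E)$.*

Annihilators of powers of $f$ are known to be saturations of ideals generated by first-order operators (cf. [CL, §3.2]). For $f^s$, Theorem B bounds the exponent needed, independently of $f$.

**Corollary C.** *For every nonzero germ $f$ in $n$ variables,*
$$\operatorname{Ann}_{R[s]}f^s=\Big\{P:\ Pf^n\in\sum_iR[s]\big(f\partial_i-(s-n)\partial_i(f)\big)\Big\}.$$
*If $f$ is a reduced equation of a free divisor, with logarithmic basis $\delta_i$ and $\delta_i(f)=\alpha_if$, then*
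$$\operatorname{Ann}_{R[s]}f^s=\Big\{P:\ Pf\in\sum_iR[s]\big(\delta_i-(s-1)\alpha_i\big)\Big\}.$$

The method has further consequences for free divisors. The conclusions below were known under the hypothesis that $\mathcal D[s]f^s$ has a logarithmic Spencer resolution [N, §4].

**Corollary D.** *Let $D$ be any free divisor, with reduced equation $f$.*

1. *The roots of $b_f$ lie in $[-2+\operatorname{lct}(f),-\operatorname{lct}(f)]$. In particular, $-1$ is the only integer root.*
2. *The inclusion $\Omega^\bullet(\log D)\to\Omega^\bullet(*D)$ locally has a section in the derived category.*
3. *If $\operatorname{lct}(f)>1/2$, this inclusion is a quasi-isomorphism near $0$, and $\operatorname{Ann}_{R[s]}f^s$ is generated by the $\delta_i-s\alpha_i$.*

The proofs place a normal crossing complex between two pulled-back complexes on a resolution. Passing through a resolution in this way is modelled on Kashiwara's work on $b$-functions [K76] and on Lipman and Teissier's approach to the Briançon–Skoda theorem [LT]. Lemma 3 adapts an argument of Gérard and Levelt [GL].

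## 2. Spencer complexes

Let $Z$ be an $n$-dimensional manifold. Let $\mathcal B\subset\Theta_Z$ be locally free of rank $n$ and closed under brackets, and let $G$ be an $\mathcal O_Z$-module with an integrable $\mathcal B$-connection. The complex $\mathrm{Sp}_{\mathcal B}(G)$ has the term $\mathcal D_Z\otimes_{\mathcal O}\bigwedge^p\mathcal B\otimes_{\mathcal O}G$ in degree $-p$. Its differential sends $P\otimes\delta_1\wedge\dots\wedge\delta_p\otimes g$ to
$$\sum_i(-1)^{i-1}\big(P\delta_i\otimes\widehat\delta_i\otimes g-P\otimes\widehat\delta_i\otimes\delta_ig\big)+\sum_{i<j}(-1)^{i+j}P\otimes[\delta_i,\delta_j]\wedge\widehat\delta_{ij}\otimes g .$$
Here a hat denotes the wedge product with the indicated factors omitted (see [CN09, §1.1]).

The construction is exact in $G$, and $H^0\mathrm{Sp}_{\mathcal A}(E)=M(E)$. For a $\mathcal D_Z$-module $\mathcal N$, the complex $\mathrm{Sp}(\mathcal N):=\mathrm{Sp}_{\Theta_Z}(\mathcal N)$ is a resolution of $\mathcal N$. If $\mathcal B[f^{-1}]=\Theta_Z[f^{-1}]$ and $f$ is invertible on $\mathcal N$, then $\mathrm{Sp}_{\mathcal B}(\mathcal N)=\mathrm{Sp}(\mathcal N)$.

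We will repeatedly use the following observation: a morphism into a sheaf with no sections supported on $D$ is determined by its restriction to $U$.

Let $\mathbb D=R\mathcal Hom_{\mathcal D}(-,\mathcal D)\otimes\omega_X^{-1}[n]$. For a lattice $F$, put $F^\dagger=f^{-c}F^*$. This is again a lattice, and $F^{\dagger\dagger}=F$. The next lemma is a case of the duality formula of [CN05] and [N, Appendix A].

**Lemma 1.** *We have $\mathbb D\,\mathrm{Sp}_{\mathcal A}(F)\simeq\mathrm{Sp}_{\mathcal A}(F^\dagger)$, compatibly with inclusions of lattices.*

*Proof.* The terms are free, so we may dualize termwise. The dual of the term of degree $-p$ lies in degree $p-n$ and equals
$$\mathcal D\otimes(\textstyle\bigwedge^p\mathcal A)^*\otimes\bigwedge^n\Theta_X\otimes F^*=\mathcal D\otimes\bigwedge^{n-p}\mathcal A\otimes f^{-c}F^*.$$
It suffices to compare the differentials, and the maps induced by inclusions, over $U$. In coordinates and a flat frame, this is the self-duality of the Koszul complex of $\partial_1,\dots,\partial_n$, with its usual signs. ∎

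## 3. Passing to a resolution

Let $\pi:Y\to X$ be the canonical principalization of $(f)$ [BM, Wl]. After shrinking $X$, it is a finite composition of blow-ups with smooth centres lying over $D$, and it is compatible with local isomorphisms preserving $(f)$. The divisor $\widetilde D=\pi^{-1}(D)_{\rm red}=\sum Z_i$ has simple normal crossings. We may assume that every $Z_i$ meets $\pi^{-1}(0)$.

Write $f$ also for $f\circ\pi$, and put
$$\operatorname{div}_Yf=\sum N_iZ_i,\qquad K=K_{Y/X}=\sum k_iZ_i,\qquad\mathcal T=\mathrm{Der}(\log\widetilde D).$$
Then $\operatorname{lct}(f)=\min (k_i+1)/N_i$, and
$$R\pi_*\mathcal O_Y=\mathcal O_X=R\pi_*\mathcal O_Y(K).\tag{3}$$

Every $\delta\in\mathcal A$ lifts to a section of $\mathcal T$, by a standard argument (cf. [GKK, §4]). The flow of $\delta$ preserves $(f)$, hence the first centre. So $\delta$ is tangent to that centre and lifts to the blow-up. The same applies at each later step, and the final lift preserves $\widetilde D$.

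We obtain inclusions of locally free sheaves of rank $n$,
$$\mathcal B:=\pi^*\mathcal A\subset\mathcal T\subset\Theta_Y\subset\pi^*\Theta_X,$$
and $\mathcal B$ is closed under brackets. Taking determinants, we see that the determinant of $\mathcal B\to\mathcal T$ has divisor
$$\Delta=c\operatorname{div}_Yf-K-\widetilde D .$$
Laplace expansion shows that the determinant kills the cokernel of every exterior power of this map. Thus
$$\textstyle(\bigwedge^p\mathcal T)(-\Delta)\subset\bigwedge^p\mathcal B\quad\text{for all }p.\tag{4}$$

Put $\mathcal M_Y=(\pi^*E)[f^{-1}]$, and let $\pi_+$ be the direct image of D-modules.

**Lemma 2.** *For a lattice $F=f^aE$ there are isomorphisms*
$$\pi_+\mathrm{Sp}_{\mathcal B}(\pi^*F(-K))\simeq\pi_+\mathrm{Sp}_{\mathcal B}(\pi^*F)\simeq\mathrm{Sp}_{\mathcal A}(F),\qquad\pi_+\mathrm{Sp}(\mathcal M_Y)\simeq\mathrm{Sp}(\mathcal M),$$
*compatible with inclusions. The same holds over $\mathcal D[s]$ after applying $\langle s\rangle$ to the coefficients.*

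*Proof.* As a $(\pi^{-1}\mathcal D_X,\mathcal O_Y)$-bimodule,
$$\mathcal D_{X\leftarrow Y}=\pi^{-1}\mathcal D_X\otimes_{\pi^{-1}\mathcal O_X}\mathcal O_Y(K).$$
It is flat over $\mathcal O_Y$, so its derived tensor product with a Spencer complex can be computed termwise. For the first two complexes, the resulting terms are
$$\pi^{-1}(\mathcal D_X\otimes\textstyle\bigwedge^p\mathcal A\otimes F)\otimes_{\pi^{-1}\mathcal O_X}\mathcal L,\qquad\mathcal L=\mathcal O_Y\ \text{ or }\ \mathcal O_Y(K).$$
Since $\pi$ is proper, its higher direct images commute with filtered colimits. By (3) and the projection formula, these terms are $\pi_*$-acyclic, and their direct images are the terms of $\mathrm{Sp}_{\mathcal A}(F)$. The differentials and inclusions are the expected ones, because this is true over $U$.

Taking the union over $a$ gives the statement for $\mathcal M_Y$. The proof with $s$ is identical. ∎

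**Lemma 3.** *There is a coherent $\mathcal T$-stable $\mathcal O_Y$-module $G$ with $\pi^*E\subset G\subset f^{1-r}\pi^*E$.*

*Proof.* Put $G_{-1}=0$, $G_0=\pi^*E$, and $G_{j+1}=G_j+\mathcal TG_j$ for $j\ge0$. These are coherent. The connection matrix of $\pi^*E$ becomes holomorphic after multiplication by $f$, and $\mathcal T$ preserves $(f)$. Hence $G_j\subset f^{-j}\pi^*E$.

The connection $\mathcal M_Y$ is regular, so it has a locally free $\mathcal T$-stable lattice [De, II.5]. After twisting by a multiple of $\widetilde D$, this lattice contains $G_0$, and therefore every $G_j$. So $G=\bigcup G_j$ is coherent.

Fix a component $Z$ of $\widetilde D$. Since $G$ is torsion-free, $G/I_ZG$ has generic rank $r$ on $Z$. The sheaf $\mathcal T$ acts on this quotient. Let $\overline G_j$ be the image of $G_j$ in it, and let $r_j$ be its generic rank.

Suppose $r_{j-1}=r_j$ for some $j\ge0$. Then on a dense open subset of $Z$ the sheaf $\overline G_j$ is $\mathcal T$-stable. It contains $\overline G_0$, so $r_j=r$. Thus the ranks increase strictly from $r_{-1}=0$ until they reach $r$, and $r_{r-1}=r$.

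By Nakayama's lemma, $G=G_{r-1}$ at a general point of $Z$. So sections of $f^{r-1}G$, viewed as meromorphic sections of the vector bundle $\pi^*E$, have no pole along any component of $\widetilde D$. They are therefore holomorphic. ∎

**Lemma 4.** *If $m$ satisfies (a) or (b), there is a coherent $\mathcal T$-stable $G$ with*
$$\pi^*E(-K)\subset G\subset f^{-m}\pi^*E(-\Delta).\tag{5}$$

*Proof.* Under (a), take $G$ from Lemma 3, and use $K\ge0$ and $\Delta\le c\operatorname{div}_Yf$.

Under (b), Lemma 3 says that $\pi^*E$ is $\mathcal T$-stable. Hence so is $G=\pi^*E(-K)$. The second inclusion in (5) now means that $(c-m)N_i\le2k_i+1$ for all $i$. This follows from the strict inequality of integers $(c-m)N_i<2(k_i+1)$. ∎

## 4. Proof of Theorem B

Call an $R[s]$-module *small* if it is a countable increasing union of $R[s]$-submodules that are finitely generated and holonomic over $R$.

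**Lemma 5.** *If $T$ is small, then $\operatorname{Ext}^i_{R[s]}(T,R[s])=0$ for $i\le n$.*

*Proof.* Suppose first that $T$ is holonomic over $R$, and let $\sigma$ denote the action of $s$ on $T$. There is an exact sequence
$$0\to T[s]\xrightarrow{s-\sigma}T[s]\to T\to0 .$$
The group $\operatorname{Ext}^i_{R[s]}(T[s],R[s])=\operatorname{Ext}^i_R(T,R)[s]$ vanishes for $i<n$. For $i=n$, the induced map $s-\sigma^*$ is injective, as one sees from leading coefficients. This proves the claim for such $T$.

For an increasing union $T=\bigcup T_l$, use the exact sequence
$$0\to{\varprojlim}^1\operatorname{Ext}^{i-1}(T_l,R[s])\to\operatorname{Ext}^i(T,R[s])\to\varprojlim\operatorname{Ext}^i(T_l,R[s])\to0.\qquad∎$$

**Lemma 6.** *For $G$ as in Lemma 4, the stalks at $0$ of the cohomology of $\pi_+\mathrm{Sp}_{\mathcal T}((\mathcal M_Y/G)\langle s\rangle)$ are small.*

*Proof.* The sheaf $\mathcal M_Y/G$ is the union of the coherent sheaves $Q_l=f^{-l}G/G$. So it suffices to show that each $\pi_+\mathrm{Sp}_{\mathcal T}(Q_l\langle s\rangle)$ has $\mathcal D_X$-holonomic cohomology.

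Filter the term $\mathcal D_Y[s]\otimes\bigwedge^p\mathcal T\otimes Q_l$ by the sum of the order, the degree in $s$, and $p$. Near a point of $\widetilde D$, choose coordinates with $f=y_1^{N_1}\cdots y_q^{N_q}$. The graded complex is the Koszul complex on $Q_l[s,\xi_1,\dots,\xi_n]$ of the elements
$$y_i\xi_i-N_is\quad(i\le q),\qquad\xi_i\quad(i>q).$$
Its cohomology is killed by these elements and by a power of $y_1\cdots y_q$. Modulo these elements, $s^q$ is a multiple of $y_1\cdots y_q$. So a power of $s$ also kills the cohomology. The cohomology is therefore coherent over $\mathcal O_Y[\xi]$, with support in the Lagrangian set
$$\{y_i\xi_i=0\ (i\le q),\ \ \xi_i=0\ (i>q)\}.$$

Give the cohomology modules of $\mathrm{Sp}_{\mathcal T}(Q_l\langle s\rangle)$ the induced filtrations. Their graded modules are coherent subquotients of this Koszul cohomology. So they are holonomic $\mathcal D_Y$-modules with global good filtrations. The direct images of such modules under a projective morphism are holonomic [K76, §4]. ∎

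**Proof of Theorem B.** In case (c), the augmentation is itself a quasi-isomorphism. It is bijective on $H^0$ by [CN09, Cor. (3.1.2)]. The other cohomology vanishes because the symbols $\sigma(\delta_i)-\alpha_is$ form a regular sequence [N, §1].

In cases (a) and (b), choose $G$ as in Lemma 4. By (4) and (5) we have inclusions of complexes
$$\mathrm{Sp}_{\mathcal B}(\pi^*E(-K)\langle s\rangle)\subset\mathrm{Sp}_{\mathcal T}(G\langle s\rangle)\subset\mathrm{Sp}_{\mathcal B}(f^{-m}\pi^*E\langle s\rangle)\subset\mathrm{Sp}(\mathcal M_Y\langle s\rangle).$$
Apply $\pi_+$ and take stalks at $0$. Lemma 2 gives morphisms
$$C\xrightarrow{u}S\xrightarrow{v}C'\longrightarrow\mathcal M\langle s\rangle ,$$
where $C=\mathrm{Sp}_{\mathcal A}(E\langle s\rangle)$, $C'=\mathrm{Sp}_{\mathcal A}(f^{-m}E\langle s\rangle)$, and $vu$ is the inclusion.

Let $w:S\to\mathcal M\langle s\rangle$ be the composite. By Lemma 6 its cone has small cohomology. Hence $\ker H^0(w)$ is small, and so is $H^i(S)$ for $i<0$. Put $H=\operatorname{Im}H^0(w)$ and form the triangle
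$$S'\to\tau_{\le0}S\xrightarrow{h}H\xrightarrow{+1}.$$
The complex $S'$ is bounded, and its cohomology is small and lies in degrees $\le0$.

The complex $C'$ consists of finite free $R[s]$-modules in degrees $-n,\dots,0$. For $T$ small, $i\ge0$ and $p\le n$, Lemma 5 gives
$$\operatorname{Hom}\big(T[i],(R[s])[p]\big)=\operatorname{Ext}^{p-i}_{R[s]}(T,R[s])=0.$$
By dévissage, $\operatorname{Hom}(S',C')=0$. So the restriction of $v$ to $\tau_{\le0}S$ equals $v'h$ for some $v':H\to C'$.

Since $C$ lies in degrees $\le0$, the morphism $u$ lifts to $u':C\to\tau_{\le0}S$. For the same reason, $hu':C\to H$ is determined by its effect on $H^0$. It is therefore the augmentation $C\to N(E)$ followed by the inclusion $N(E)\subset H$. Thus $vu=v'hu'$ factors as claimed. ∎

## 5. Proof of Theorem A

For a lattice $F$, put $\overline M(F)=N(F)/sN(F)$. This module is holonomic [K78, §2], and there are surjections $M(F)\to\overline M(F)\to\mathcal DF$.

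Multiplication by $s$ is injective on $N(F)$. So applying $-\otimes^L_{\mathbb C[s]}\mathbb C[s]/(s)$ to Theorem B shows that, for a sufficient gap $m$, the inclusion of Spencer complexes factors as
$$\mathrm{Sp}_{\mathcal A}(F)\to\overline M(F)\to\mathrm{Sp}_{\mathcal A}(f^{-m}F).\tag{6}$$

The following lemma is standard.

**Lemma 7.** *If $a\ge\beta(E)$, then $\overline M(f^aE)$ has no nonzero quotient supported on $D$. In particular $\mu(E)\le\beta(E)$.*

*Proof.* Put $F=f^aE$. For $j\ge0$ we have
$$b_E(s+a+j)\,N(f^jF)\subset N(f^{j+1}F),\qquad b_E(a+j)\ne0 .$$
Hence $\overline M(F)$ is generated by the image of $f^jFf^s$, for every $j$. In a quotient supported on $D$, this image is zero for large $j$, so the quotient is zero. Applying this to $\mathcal DF/\mathcal I(E)$ gives the last assertion. ∎

Put $E_1=f^{k'-1}E$, $E_2=f^{-k}E$ and $m=k+k'-1$. Then
$$E_2=f^{-m}E_1,\qquad E_2^\dagger=f^{k-c}E^*,\qquad E_1^\dagger=f^{-m}E_2^\dagger .$$
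Let $I=\operatorname{Im}\varrho$. We have $\rho(I)=\mathcal DE_1$, and this equals $\mathcal I(E)$ exactly when $k'\ge\mu(E)+1$. This proves the first assertion of part 2.

It also reduces part 1 to the injectivity of $\rho$ on $I$. Note that, for every lattice, $\ker\rho$ is the largest submodule supported on $D$.

**First case: $k'\ge\beta(E)+1$ and $k\ge\mu(E^*)+c$.** By (6), $I$ is a quotient of $\overline M(E_1)$. By Lemma 7, $I$ has no nonzero quotient supported on $D$.

Since $E_2^\dagger\subset\mathcal I(E^*)$, we have a morphism $\mathrm{Sp}_{\mathcal A}(E_2^\dagger)\to\mathcal I(E^*)$ that is an isomorphism on $U$. Dualizing by Lemma 1 and taking $H^0$ gives a map
$$J:=\mathbb D\,\mathcal I(E^*)\longrightarrow M(E_2),$$
again an isomorphism on $U$. The module $\mathcal I(E^*)$ has no nonzero quotient supported on $D$, so $J$ has no nonzero submodule supported on $D$. The map is therefore injective, and we regard $J$ as a submodule of $M(E_2)$.

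The quotient $I/(I\cap J)$ is supported on $D$, so it is zero. Thus $I\subset J$, and $I\cap\ker\rho=0$.

**Second case: $k'\ge\mu(E)+1$ and $k\ge\beta(E^*)+c$.** Apply (6) to $F=E_2^\dagger$ and dualize. By Lemma 1, $\varrho$ factors as
$$M(E_1)\to\mathbb D\,\overline M(E_2^\dagger)\to M(E_2).$$
By Lemma 7 and duality, the middle module has no nonzero submodule supported on $D$. So $\varrho$ kills the kernel of $\rho\varrho:M(E_1)\to\mathcal M$. This says that $\rho$ is injective on $I$, and part 1 is proved.

**The converse for Koszul free divisors.** Here $\mathrm{Sp}_{\mathcal A}(F)$ is a resolution of the holonomic module $M(F)$, for every lattice $F$ [CN06, (1.2)].

Suppose $\mathbf{IC}(k,k')$ holds. Then there is an injection $\mathcal I(E)\to M(E_2)$ that is an isomorphism on $U$. Its dual is a surjection $M(E_2^\dagger)\to\mathbb D\,\mathcal I(E)$, also an isomorphism on $U$. The target has no nonzero submodule or quotient supported on $D$. Hence the kernel of this surjection is $\ker\rho$, and $\mathcal DE_2^\dagger\simeq\mathbb D\,\mathcal I(E)$.

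It follows that $\mathcal DE_2^\dagger/\mathcal I(E^*)=0$. That is, $k-1\ge\mu(E^*)$. ∎

## 6. Proofs of the corollaries

**Proof of Corollary C.** The case of a unit $f$ is trivial. Otherwise take $E=\mathcal O$ and $m=c$. For a basis $\delta_i$ of $\mathcal A$,
$$H^0\mathrm{Sp}_{\mathcal A}(f^{-c}\mathcal O\langle s\rangle)=R[s]\Big/\sum_iR[s]\Big(\delta_i-(s-c)\frac{\delta_i(f)}f\Big).$$
The inclusion in Theorem B sends $P\otimes f^s$ to the class of $Pf^c$. If $Pf^s=0$, this class is zero by Theorem B. Conversely, if the class is zero, then $Pf^c$ annihilates $f^{s-c}$, so $Pf^s=0$. ∎

We use the following known criterion [BS, Theorem 2, (e)⇔(f)]:
$$\mathcal Df^\gamma=\mathcal O[f^{-1}]f^\gamma\iff b_f(\gamma-j)\ne0\ \text{ for all integers }j\ge1.\tag{7}$$

**Proof of Corollary D.** Work in case (F). Let $E=\mathcal Of^\gamma$ with $\gamma$ real and $\gamma<\operatorname{lct}(f)-1$. Put $G=\pi^*E(-\Delta)$.

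Locally, $G$ is generated by $\prod_{i\le q}y_i^{e_i}$, where
$$e_i=(\gamma+1)N_i-k_i-1<0 .$$
So $\mathrm{Sp}_{\mathcal T}(G)$ is the Koszul complex of the operators $y_i\partial_i-e_i$ for $i\le q$ and $\partial_i$ for $i>q$. In one variable, $\mathcal D/\mathcal D(y\partial-e)=\mathcal O[y^{-1}]y^e$ for $e<0$. Taking external products, we see that the composite
$$\mathrm{Sp}_{\mathcal T}(G)\subset\mathrm{Sp}_{\mathcal B}(\pi^*E)\subset\mathrm{Sp}(\mathcal M_Y)$$
is a quasi-isomorphism. The first inclusion comes from (4). By Lemma 2, the morphism $\mathrm{Sp}_{\mathcal A}(E)\to\mathcal M$ has a section in the derived category.

(1) In particular, $f^\gamma$ generates $\mathcal M$ for every such $\gamma$. By (7), $b_f$ has no root below $\operatorname{lct}(f)-2$. Its roots are rational [K76], and the largest is $-\operatorname{lct}(f)$ [Ko, 10.6].

(2) Take $\gamma=-1$ and apply $\omega_X\otimes^L_{\mathcal D}-$. Since $\omega_X(D)\otimes\bigwedge^p\mathcal A=\Omega^{n-p}(\log D)$, the inclusion $\mathrm{Sp}_{\mathcal A}(\mathcal O(D))\subset\mathrm{Sp}(\mathcal O(*D))$ becomes $\Omega^\bullet(\log D)\subset\Omega^\bullet(*D)$, up to shift.

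(3) Here $m=0$ is a sufficient gap in rank one, by (b). By Theorem B, the augmentation $\mathrm{Sp}_{\mathcal A}(\mathcal O\langle s\rangle)\to R[s]f^s$ is injective on cohomology. It is also surjective, so it is a quasi-isomorphism. This gives the generators of the annihilator.

It also gives $\mathrm{Sp}_{\mathcal A}(\mathcal O)\simeq\overline M(\mathcal O)$. Since $\beta(\mathcal O)=0$, Lemmas 1 and 7 show that $\mathrm{Sp}_{\mathcal A}(\mathcal O(D))$ is quasi-isomorphic to a module with no nonzero submodule supported on $D$. This module embeds in $\mathcal O(*D)$, and the embedding is onto by the splitting above. Now argue as in (2). ∎

The constant $1/2$ in (3) is optimal. The curve $x^4+x^2y^2+y^5=0$ has log canonical threshold $1/2$ and is not quasi-homogeneous, so the comparison theorem fails for it [CMNC].

## 7. Examples and sharpness

**Example 1: an improvement even for smooth $D$.** Let $n=1$, $f=x$, and $E=\mathcal Ox^{-l}\oplus\mathcal O\log x$ with $l\ge1$. Then $\mathcal I(E)=\mathcal O[x^{-1}]+\mathcal O\log x$, so $\mu(E)=0$.

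The residue of $E^*$ has eigenvalues $0$ and $l$, so $b_{E^*}(s)=(s+1)(s+l+1)$. Thus (1) requires $k'\ge l+1$. For $k\ge-\kappa(E)=1$, Theorem A shows that the exact condition is $k'\ge1$.

**Example 2: the bounds in (1) fail for a plane curve.** Let $f=x^4+y^5+x^2y^3$. This is the non-quasi-homogeneous singularity $W_{12}$, and like every plane curve it is Koszul free. The roots of $b_f$ are $-1$ and the numbers $-j/20$ with
$$j=9,11,13,14,17,18,19,21,22,23,26,27$$
(see [Y]; the root $-31/20$ of $x^4+y^5$ moves to $-11/20$).

Take $E=\mathcal Of^{-11/20}$. Then $\kappa(E)=0$, so the bounds in (1) would allow $k=0$. By (7), $f^{-9/20}$ generates $E^*[f^{-1}]$, while $f^{11/20}$ does not. So $\mathcal I(E^*)$ is a proper submodule that does not contain $f^{-1}E^*$. Hence $\mu(E^*)\ge0$. By Theorem A(2), $\mathbf{IC}(0,k')$ fails for every $k'$.

**Example 3: a gap condition is necessary.** Keep the same $f$, and take $E=\mathcal Of^\gamma$ with $\gamma$ irrational. Then $\beta(E)=\beta(E^*)=-\infty$, so $\mathbf{IC}(k,k')$ holds whenever $k+k'\ge2$. We show that it fails when $k+k'=1$.

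Give $x,y$ the weights $5,4$, and suppose $\delta(f)=\alpha f$. Since $f\notin(f_x,f_y)$, we have $\alpha(0)=0$. If the lowest-weight part of $\delta$ had weight $\le0$, it would annihilate $x^4+y^5$. It would then be a multiple of the Hamiltonian field, which has weight $11$, a contradiction.

So all terms of $\delta$ and $\alpha$ have positive weight, and they kill the generator of $R/R(x,y)$. This module is therefore a quotient of $M(f^{-k}E)$. When $k+k'=1$, the map $\varrho$ is the identity, so its image has a nonzero quotient supported at $0$.

**Example 4: for non-free divisors, $c$ must grow with $n$.** Let $n\ge3$ be odd, $f=\sum x_i^2$, and $E=\mathcal Of^{1-n/2}$. Then $b_{E^*}(s)=(s+n/2)(s+n-1)$, so $\beta(E^*)=2-n$. If $c$ could be replaced by $n-2$ in (2), then $k=0$ would be allowed for large $k'$.

The logarithmic vector fields are generated by the Euler field and the rotations. So there is an $R$-linear map from $(\mathcal D\otimes_{\mathcal D(\log D)}E)_0$ to germs of distributions on $\mathbb R^n$, sending the generator to $|x|^{2-n}$.

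Let $\Lambda=\sum\partial_i^2$. For $k'\ge1$, the element $\Lambda^{k'}\otimes f^{k'-n/2}$ lies in $\operatorname{Im}\varrho_{E,0,k'}$ and is killed by $\rho$. Its image as a distribution is a nonzero multiple of $\Lambda|x|^{2-n}$, hence of the Dirac mass. So $\rho$ is not injective on the image, for any $k'$.

Thus the constant $c=n$ for general divisors is within $1$ of the best possible in every odd dimension $n\ge3$. I do not know whether $n-1$ always suffices for ILCs when $n\ge3$, or whether the gap must grow with the rank.
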